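\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}\allowdisplaybreaks
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{\large\bf Global Well-Posedness in the Full Subcritical Range for the Axisymmetric Zakharov-Kuznetsov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the three-dimensional Zakharov-Kuznetsov equation
$$u_t+\partial_x\Delta u+\partial_xu^2=0,$$
we prove that axisymmetric data of any size in $H^s(\R^3)$ generate global solutions for every $s$ above the scaling index $-\frac12$. Each of these Sobolev norms, of positive or negative order, grows more slowly than any power of $t$. Both facts come from an almost conservation law at frequency $N$ which remains valid on time intervals whose length is an arbitrary power of $N$. Without symmetry we obtain global well-posedness for $s>-\frac1{14}$.
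\end{abstract}

\section{Introduction and Main Results}

We study the Zakharov-Kuznetsov equation (ZK) in three space dimensions,
\begin{align}
u_t+\partial_x\Delta u+\partial_xu^2=0,\qquad u(0)=u_0,\label{ZK}
\end{align}
where $u=u(t,x,y)$ is real-valued and $(x,y)\in\R\times\R^2$. A function is \emph{axisymmetric} if it depends on $y$ only through $|y|$. We write $H^s_{ax}$ for the real axisymmetric elements of $H^s(\R^3)$.

Equation \eqref{ZK} is the original model of Zakharov and Kuznetsov \cite{ZK} for ion-acoustic waves in a plasma with a magnetic field along the $x$-axis; see \cite{LLS} for a rigorous derivation. It conserves the mass and the energy
$$\int_{\R^3}u^2\,dxdy,\qquad \int_{\R^3}\Big(\frac12|\nabla u|^2-\frac13u^3\Big)dxdy.$$
It is also invariant under the scaling
\begin{align}
u_\lambda(t,x,y)=\lambda^2u(\lambda^3t,\lambda x,\lambda y),\label{scale}
\end{align}
which preserves the $\dot H^{-1/2}$ norm. Its ground state solitons are axisymmetric.

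In two dimensions, Gr\"unrock and Herr \cite{GH} and Molinet and Pilod \cite{MP} proved local well-posedness for $s>\frac12$. Shan \cite{Sh} then used the I-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} to obtain global solutions for $s>\frac{11}{13}$. Kinoshita \cite{Ki} extended the local theory to $s>-\frac14$, and Shan, Wang and Zhang \cite{SWZ} extended the global theory to $s>-\frac1{13}$. Polynomial bounds for higher Sobolev norms are due to C\^ote and Valet \cite{CV}.

In three dimensions, after the works \cite{LS,RV,MP}, Herr and Kinoshita \cite{HK} established local well-posedness in the whole subcritical range $s>-\frac12$. Conservation of mass then gives global well-posedness for $s\ge0$. To our knowledge no global result for large data was available below $L^2$. For the Korteweg-de Vries equation, complete integrability controls Sobolev norms of negative order \cite{KVZ}, but ZK has no such structure.

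We close the gap between the local and the global theory in the axisymmetric class.

\begin{thm}\label{T1}
Let $s>-\frac12$. The initial value problem \eqref{ZK} is globally well-posed in $H^s_{ax}$. For every $\varepsilon>0$ the solution satisfies
\begin{align}
\|u(t)\|_{H^s}\le C(s,\varepsilon,\|u_0\|_{H^s})\,(1+|t|)^{\varepsilon},\qquad t\in\R.\label{growth}
\end{align}
\end{thm}

\noindent\emph{Remark} 1. The solution is unique in $C(\R;H^s)\cap X^{s,b}_{loc}$ for some $b=b(s)>\frac12$. For each $T$, the map $u_0\mapsto u\in C([-T,T];H^s)$ is Lipschitz on bounded subsets of $H^s_{ax}$.

\medskip\noindent\emph{Remark} 2. In this form the theorem fails at $s=-\frac12$, by the argument of \cite{BKPSV}. Let $\Phi$ be the positive radial decaying solution of $\Delta\Phi-\Phi+\Phi^2=0$, and let $u^c=c\,\Phi(\sqrt c(x-ct),\sqrt c\,y)$. As $c\to\infty$ these solitons are bounded in $H^{-1/2}$. The distance between $u^c(t)$ and $u^{c+1}(t)$ tends to $0$ if $t=0$, and to $\sqrt2\|\Phi\|_{\dot H^{-1/2}}$ if $t\ne0$.

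\medskip
Fix a smooth positive radial function $\mathfrak m$ on $\R^3$, equal to $1$ for $|\zeta|\le1$ and to $|\zeta|^s$ for $|\zeta|\ge2$. Let $I=I_N$ be the Fourier multiplier with symbol $m(\zeta)=\mathfrak m(\zeta/N)$. Let $S(t)=e^{-t\partial_x\Delta}$, and let $P_{>N}$ be the smooth projection to frequencies above $N$. Theorem \ref{T1} rests on the following almost conservation law.

\begin{thm}\label{T2}
Let $s>-\frac12$, $0<\gamma<\frac12$ and $k\in\mathbb N$. There is $N_0$ with the following property. If $N\ge N_0$ is dyadic, $u_0\in H^s_{ax}$ and $A:=\|I_Nu_0\|_{L^2}\le N^{\frac12-\gamma}$, then for all $|t|\le N^{3k}$
\begin{align}
\big|\|I_Nu(t)\|_{L^2}^2-A^2\big|&\le N^{-\frac{1-\gamma}2}A^3,\label{ac1}\\
\|I_NP_{>N}(u(t)-S(t)u_0)\|_{L^2}&\le N^{-\frac{1-\gamma}2}A^2.\label{ac2}
\end{align}
\end{thm}

The symmetry enters through a single linear estimate, Lemma \ref{radial}. We have not been able to remove it, and we do not decide global existence at $s=-\frac12$. For comparison, we record what the usual I-method gives for general data.

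\begin{thm}\label{T3}
The initial value problem \eqref{ZK} is globally well-posed in $H^s(\R^3)$ for $s>-\frac1{14}$.
\end{thm}

In the usual I-method one adds up the increments over many short intervals, so the range of $s$ is decided by the size of one increment; see \cite[Remark 2]{Sh}. Scaling suggests the size $N^{-1/2}$ for three resonant waves of frequency $N$, and correction terms are singular at such resonances. We keep this exponent and show that the increments do not accumulate.

The obstacle is the low frequency part $V$ of the solution. It may contain solitons, so its Strichartz norms grow with the time interval. We use only that its mass cannot travel fast to the left, whereas a wave $h$ of high frequency does. Hence $h$ crosses $V$ once, and this bounds $Vh$ in $L^2_{t,x}L^1_y$. Axisymmetric waves obey the dual estimate in $L^2_{t,x}L^\infty_y$. In this way slowness of the low frequencies gives dispersive bounds for the high ones. Conversely, these bounds limit the exchange of mass between the two parts and give back slowness. Each round of this argument multiplies the frequency threshold by a constant and the time interval by a power of $N$.

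The closest earlier work is that of Dodson \cite{D1,D2}. He combined the I-method with long-time Strichartz estimates, proved by induction on frequency, to reach the whole subcritical range for radial defocusing Schr\"odinger and wave equations. Our induction is modelled on this idea. Our weights come from Kato's smoothing identity \cite{Ka}, used with moving weights as in Martel and Merle \cite{MM}. Taking the mass distribution of a second wave as the weight is the bilinear virial method of Planchon and Vega \cite{PV}, developed for nonlinear waves by Ifrim and Tataru \cite{IT}. Radial Schr\"odinger estimates in the transverse variable were applied to ZK with small data in dimensions $d\ge4$ in \cite{HK2}.

\medskip\noindent\textbf{Organization of the paper.} Section 2 contains the linear estimates and introduces the moving weights. Section 3 gives the bilinear estimates. The almost conservation law on a unit interval is proved in Section 4, and Theorems \ref{T1} and \ref{T2} are deduced from it in Section 5. Section 6 treats Theorem \ref{T3}.

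\medskip
Our notation is as follows. The Fourier variables of $t$ and $(x,y)$ are $\tau$ and $\zeta=(\xi,\eta)$. We put $L=\partial_t+\partial_x\Delta$ and $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. A function \emph{has frequency $\le R$} if its spatial Fourier transform is supported in $|\zeta|\le R$, and similarly for other ranges. The letters $N,K,R,R'$ denote dyadic numbers $\ge2$.

Fix an even $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The operator $P_{\le R}$ has symbol $\chi(|\zeta|/R)$, and $P_{>R}=1-P_{\le R}$, $P_K=P_{\le K}-P_{\le K/2}$. With $s_\pm=\max(\pm s,0)$ we have
\begin{align}
m(\zeta)\sim\langle\zeta/N\rangle^s,\qquad N^{-s_+}\|f\|_{H^s}\lesssim\|If\|_{L^2}\lesssim N^{s_-}\|f\|_{H^s}.\label{Icomp}
\end{align}
The constants $C_0,C_1,C_2$ below are absolute.

\section{Function spaces and Strichartz estimates}

\subsection{Bourgain spaces and axisymmetric waves}

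We set $\|f\|_{X^{s,b}}=\|\langle\zeta\rangle^s\langle\tau-\xi|\zeta|^2\rangle^b\hat f\|_{L^2(\R^4)}$ and $X^b=X^{0,b}$. We use the bilinear estimate of Herr and Kinoshita.

\begin{thm}[{\cite[Theorem 3.1]{HK}}]\label{HKthm}
For every $\sigma>-\frac12$ there are $b\in(\frac12,1)$ and $b'\in(b-1,0)$ such that
\begin{align}
\|\partial_x(fg)\|_{X^{\sigma,b'}}\lesssim\|f\|_{X^{\sigma,b}}\|g\|_{X^{\sigma,b}}.\label{HK}
\end{align}
\end{thm}

From now on $s>-\frac12$ and $0<\delta\le\min(\frac14,s+\frac12)$. We put
$$\sigma=-\tfrac12+\delta,$$
so that $\sigma<0$ and $\sigma\le s$, and we take $b,b'$ from Theorem \ref{HKthm}. Implicit constants may depend on $s$ and $\delta$. Necessarily
\begin{align}
3(b-\tfrac12)<\delta.\label{bsmall}
\end{align}
To see this, let $\hat f=\hat g$ be the characteristic function of the set where $|\zeta-(K,0,0)|\le K/10$ and $|\tau-\xi|\zeta|^2|\le1$. Then $\hat f*\hat f$ has integral $\sim K^6$. It is supported in a set of measure $O(K^6)$ on which $\xi\sim|\zeta|\sim K$ and $|\tau|\lesssim K^3$. So \eqref{HK} gives $K^{4+\sigma+3b'}\lesssim K^{3+2\sigma}$, whence $b<1+b'\le\frac12+\frac\delta3$.

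The following estimates are standard, see \cite{GTV,Tb}. Here $J$ is an interval with $|J|\le1$, and $-\frac12<\beta_1\le\beta_2<\frac12$.
\begin{gather}
\Big\|\chi(t)\Big(S(t)\phi+\int_0^tS(t-t')F(t')dt'\Big)\Big\|_{X^b}\lesssim\|\phi\|_{L^2}+\|F\|_{X^{b-1}},\label{lin}\\
\|1_JF\|_{X^{\beta_1}}\lesssim|J|^{\beta_2-\beta_1}\|F\|_{X^{\beta_2}}.\label{cut}
\end{gather}
Fourier inversion in time, applied to $S(-t)f(t)$, gives
\begin{align}
f(t)=\int_\R e^{it\mu}S(t)f_\mu\,d\mu,\qquad\|f\|_{X^\beta}^2\sim\int_\R\langle\mu\rangle^{2\beta}\|f_\mu\|_{L^2}^2d\mu.\label{rep}
\end{align}
The functions $f_\mu$ inherit the frequency support and the axisymmetry of $f$, and $\int\|f_\mu\|_{L^2}d\mu\lesssim\|f\|_{X^b}$. Thus weighted Lebesgue estimates for free waves extend to $X^b$. We refer to this as \emph{transference}.

For $r\ge\sigma$, \eqref{HK} implies
$$\|\partial_x(fg)\|_{X^{r,b'}}\lesssim\|f\|_{X^{r,b}}\|g\|_{X^{\sigma,b}}+\|f\|_{X^{\sigma,b}}\|g\|_{X^{r,b}}.$$
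The contraction principle therefore gives the local theory of \cite{HK} in the following form.

\begin{prop}\label{LWP}
For $u_0\in H^s$ there is a unique solution of \eqref{ZK} in the restriction of $X^{s,b}$ to $|t|\le c(1+\|u_0\|_{H^s})^{-C}$, and its norm there is $\lesssim\|u_0\|_{H^s}$. The solution map is Lipschitz on bounded sets and preserves higher regularity and axisymmetry.
\end{prop}

By conservation of mass, real data in $H^\infty$ give global solutions in $C^\infty(\R;H^\infty)$. We call these \emph{smooth solutions}.

The next lemma is related to the radial endpoint Strichartz estimate in the plane \cite{Ta}. The supremum in $y$ is taken first, and this order is essential for us.

\begin{lem}\label{radial}
Let $J\subset[0,1]$, and let $f,F$ be axisymmetric with frequency $\le K$. Then
\begin{align}
\||\partial_x|^{\frac12}f\|_{L^2_{t,x}L^\infty_y(J)}&\lesssim K^\delta\|f\|_{X^{1-b}},\label{str}\\
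\|1_J\partial_xF\|_{X^{b-1}}&\lesssim K^{\frac12+\delta}\|F\|_{L^2_{t,x}L^1_y(J)}.\label{strdual}
\end{align}
\end{lem}
{\bf Proof.} Let $\phi$ be axisymmetric with frequency $\le K$, and put $w=|\partial_x|^{1/2}S(t)\phi$. We first show
\begin{align}
\|w\|_{L^2_{t,x}L^\infty_y(J)}\lesssim(\log K)\|\phi\|_{L^2}.\label{free}
\end{align}
Write $r=|y|$, and let $\mathcal B$ be the Bessel function of order zero, so that $|\mathcal B(z)|+|\mathcal B'(z)|\lesssim\langle z\rangle^{-1/2}$. The Fourier transform of $w$ in $x$ is a constant multiple of
$$|\xi|^{\frac12}e^{it\xi^3}\int_0^\infty e^{it\xi\varrho^2}\mathcal B(r\varrho)\hat\phi(\xi,\varrho)\varrho\,d\varrho.$$
We use $\varrho^2$ as the variable of integration and apply Plancherel's theorem in $t$ and $x$. For each fixed $r$ this gives
$$\|w(r)\|_{L^2_{t,x}}=c\|\mathcal B(r|\eta|)\hat\phi\|_{L^2},\qquad\|\partial_rw(r)\|_{L^2_{t,x}}=c\||\eta|\mathcal B'(r|\eta|)\hat\phi\|_{L^2}.$$
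Moreover,
$$\sup_{r\le K^2}|w(r)|^2\le|w(0)|^2+2\int_0^{K^2}|w||\partial_rw|\,dr.$$
If $|\eta|\sim\lambda\in[K^{-2},K]$ on the support of $\hat\phi$, the integral of the right side in $t,x$ is at most
$$C\Big(1+\int_0^{K^2}\lambda\langle\lambda r\rangle^{-1}dr\Big)\|\phi\|_{L^2}^2\lesssim(\log K)\|\phi\|_{L^2}^2.$$
If $|\eta|\le K^{-2}$ on the support, it is $\lesssim\|\phi\|_{L^2}^2$. Splitting $\phi$ into $O(\log K)$ orthogonal pieces of these types proves \eqref{free} in the region $r\le K^2$. In the remaining region,
$$\sup_{r\ge K^2}|w(r)|^2\le2\int_{K^2}^\infty|w||\partial_rw|\,dr\lesssim K^{-2}\|w\|_{L^2_y}\|\nabla_yw\|_{L^2_y}.$$
The integral of this over $J\times\R$ is $\lesssim\|\phi\|_{L^2}^2$, and \eqref{free} follows.

Now split the integral in \eqref{rep} at $|\mu|=K^3$. By \eqref{free} and the Cauchy-Schwarz inequality, the part $|\mu|\le K^3$ contributes at most $CK^{3(b-1/2)}(\log K)\|f\|_{X^{1-b}}$ to the left side of \eqref{str}. By Bernstein's inequality in $y$, the other part contributes at most $CK^{3/2}K^{-3(1-b)}\|f\|_{X^{1-b}}$. In view of \eqref{bsmall} this proves \eqref{str}. Estimate \eqref{strdual} follows by duality, since it suffices to test against axisymmetric functions of frequency $\le K$. \qed

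\subsection{Moving weights}

For a scalar or vector valued function $f$ on $\R^3$ let
$$\rho_f(x)=\int_{\R^2}|f(x,y)|^2dy.$$
Take an even Schwartz function $\varphi\ge0$ on $\R$ with integral $1$ and with $\hat\varphi$ supported in $[-\frac18,\frac18]$. Put
$$\theta=\varphi*\frac1{\pi(1+x^2)},\qquad\theta_R(x)=R\,\theta(Rx).$$
Then $\theta$ is even, $\int\theta=1$, $\theta\sim\langle x\rangle^{-2}$ and $|\theta''|\le2\theta$. The semigroup property of the Poisson kernel gives $\theta_R*\theta_K\lesssim\theta_R$ for $K\ge R/16$.

Let $T$ have symbol $\psi(\zeta/K)$ with $\psi\in C_0^\infty(\R^3)$. The $L^1_y$ norm of its kernel is $\lesssim\theta_K(x)$. The inequalities of Minkowski and Cauchy-Schwarz yield
\begin{align}
\rho_{Tf}\lesssim\theta_K*\rho_f,\qquad\text{hence}\qquad\theta_R*\rho_{Tf}\lesssim\theta_R*\rho_f\quad\text{if }K\ge R/16,\label{ker}
\end{align}
with constants depending only on $\psi$. In particular there is an absolute constant $C_0$ such that, if $f$ has frequency $\le3R$,
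\begin{align}
\rho_f+R^{-2}\rho_{\nabla f}\le C_0\,\theta_R*\rho_f,\qquad\theta_R*\rho_{\nabla f}\le C_0R^2\,\theta_R*\rho_f,\label{low}
\end{align}
and, if $f$ has frequency in $[K/2,2K]$ with $K\ge R$,
\begin{align}
K^2\,\theta_R*\rho_f\le C_0\,\theta_R*\rho_{\nabla f}.\label{high}
\end{align}

Let $\Lambda=6C_0+4$. We denote by $\A_R$ the set of all functions
\begin{align}
a(t,x)=\int_{-\infty}^x(\theta_R*\nu(t))(x')\,dx',\qquad\nu(t)\ge0,\quad\|\nu(t)\|_{L^1(\R)}\le1,\label{adef}
\end{align}
which are $C^1$ on $\R^2$, have bounded $a_t$, and satisfy
\begin{align}
a_t\ge\Lambda R^2a_x.\label{fast}
\end{align}
Such a weight is an increasing profile that moves to the left faster than any wave of frequency $\le3R$. It satisfies
$$0\le a\le1,\qquad0\le a_x\lesssim R,\qquad|a_{xxx}|\le2R^2a_x.$$
Multiplication by $a$ enlarges a frequency support by at most $R/8$. We measure the mass of $f$ that such weights can sweep up during a time interval $J$ by the seminorm
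$$[f]_{R,J}=\sup_{a\in\A_R}\Big(\int_J\int_{\R^3}a_t|f|^2\Big)^{\frac12}.$$

Integration by parts gives Kato's identity
\begin{align}
\frac d{dt}\int af\bar g=\int a_tf\bar g+\mathcal E_a(f,g)+\int a\,(\bar g\,Lf+f\,L\bar g),\label{kato}
\end{align}
where the integrals are over $\R^3$ and
$$\mathcal E_a(f,g)=\int a_{xxx}f\bar g-\int a_x(3f_x\bar g_x+\nabla_yf\cdot\nabla_y\bar g).$$
Let $a\in\A_R$, and let $f,g$ have frequency $\le3R$. Since $\int a_x|f|^2=\int_\R\nu\,(\theta_R*\rho_f)$, the bounds \eqref{low} and \eqref{fast} imply
\begin{align}
|\mathcal E_a(f,g)|\le\frac12\Big(\int a_t|f|^2\Big)^{\frac12}\Big(\int a_t|g|^2\Big)^{\frac12}.\label{err}
\end{align}

\begin{lem}\label{mult}
If $f$ has frequency $\le2R$ and $a\in\A_R$, then, uniformly in $a$ and $R$,
\begin{align}
[f]_{R,\R}&\lesssim\|f\|_{X^b},\label{slowX}\\
\|af\|_{X^{1-b}}&\lesssim\|f\|_{X^b}.\label{aX}
\end{align}
\end{lem}
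{\bf Proof.} For $\phi$ of frequency $\le3R$ put $q_\phi(t)=\int a_t|S(t)\phi|^2$. By \eqref{kato} and \eqref{err},
$$\int_\R q_\phi\,dt\le2\|\phi\|_{L^2}^2.$$
Transference gives \eqref{slowX}.

Let $\Gamma(t)=S(-t)a(t)S(t)$, an operator of norm at most $1$ on $L^2$. The same two formulas give $|\frac d{dt}(\Gamma(t)\phi,\psi)_{L^2}|\le\frac32(q_\phi q_\psi)^{1/2}$ for $\phi,\psi$ of frequency $\le3R$. If $\phi$ has frequency $\le2R$, then $\Gamma(t)\phi$ has frequency $\le3R$. By duality, for $z>0$,
$$\|(\Gamma(t+z)-\Gamma(t))\phi\|_{L^2}^2\lesssim\int_t^{t+z}q_\phi\,dt'.$$
The integral of the right side over $t\in\R$ is at most $2z\|\phi\|_{L^2}^2$.

Put $G(t)=S(-t)f(t)=\int e^{it\mu}f_\mu\,d\mu$ and $F=\Gamma G$. Then
$$F(t+z)-F(t)=\Gamma(t+z)(G(t+z)-G(t))+\int e^{it\mu}(\Gamma(t+z)-\Gamma(t))f_\mu\,d\mu.$$
Hence $\|F(\cdot+z)-F\|_{L^2(\R^4)}\lesssim z^{1/2}\|f\|_{X^b}$. Since $0<1-b<\frac12$, we conclude that
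$$\|af\|_{X^{1-b}}^2\sim\|F\|_{L^2}^2+\int_0^1\|F(\cdot+z)-F\|_{L^2}^2\frac{dz}{z^{1+2(1-b)}}\lesssim\|f\|_{X^b}^2.$$
\qed

\section{Bilinear estimates}

Our first estimate expresses that a fast wave crosses a slow function only once. No equation for the slow function is needed.

\begin{lem}\label{cross}
There is a dyadic constant $C_1\ge8$ with the following property. Let $K\ge C_1R$, let $f$ have frequency in $[K/2,2K]$, and suppose that $\rho_G\lesssim\theta_R*\rho_V$ on $J\times\R$. Then
$$\|Gf\|_{L^2_{t,x}L^1_y(J)}\lesssim K^{-1}[V]_{R,J}\|f\|_{X^b}.$$
\end{lem}
{\bf Proof.} By transference we may take $f=S(t)\phi$ with $\|\phi\|_{L^2}=1$. Define $a$ by \eqref{adef} with $\nu=\rho_f$. We apply \eqref{kato} with the stationary weight $x'\mapsto\int_{-\infty}^{x-x'}\theta_R$, and then \eqref{high}. This gives
$$a_t=\theta_R*(3\rho_{f_x}+\rho_{\nabla_yf})-\theta_R''*\rho_f\ge(C_0^{-1}K^2-2R^2)\,a_x.$$
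If $C_1$ is large enough, then $a\in\A_R$ and $a_t\gtrsim K^2a_x$. Therefore
$$\|Gf\|_{L^2_{t,x}L^1_y(J)}^2\le\int_J\int_\R\rho_G\,\rho_f\lesssim\int_J\int_\R a_x\,\rho_V\lesssim K^{-2}[V]_{R,J}^2.$$
\qed

In the rest of this section and in Section 4, $J$ is a closed subinterval of $[0,1]$ and $R\le N$. Implicit constants may depend on an upper bound for $N/R$, but never on $N$, on $J$ or on the weights. For $f\in C^1(J;H^\infty)$ we define
$$\|F\|_{Y(J)}=\|1_JIF\|_{X^{b-1}},\qquad\|f\|_{Z(J)}=\sup_{t\in J}\|If(t)\|_{L^2}+\|Lf\|_{Y(J)}.$$
Bounded spatial Fourier multipliers act boundedly on both spaces. Solve the linear equation with source $1_JLf$ from the left endpoint of $J$, and cut off in time. By \eqref{lin}, this produces an extension $\tilde f$ of $f$ with
\begin{align}
\|I\tilde f\|_{X^b}\lesssim\|f\|_{Z(J)}.\label{ext}
\end{align}
It has the same frequency support and symmetry as $f$.

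\begin{prop}\label{HH}
If $f$ and $g$ have frequency $\ge R$, then
$$\|\partial_x(fg)\|_{Y(J)}\lesssim N^\sigma\|f\|_{Z(J)}\|g\|_{Z(J)}.$$
\end{prop}
{\bf Proof.} Let $\zeta=\zeta_1+\zeta_2$ with $|\zeta_1|,|\zeta_2|\ge R\sim N$. Using first $s\ge\sigma$ and then $\sigma<0$, we find
$$\frac{m(\zeta)}{m(\zeta_1)m(\zeta_2)}\lesssim\frac{\langle\zeta/N\rangle^\sigma}{\langle\zeta_1/N\rangle^\sigma\langle\zeta_2/N\rangle^\sigma}\lesssim N^\sigma\frac{\langle\zeta\rangle^\sigma}{\langle\zeta_1\rangle^\sigma\langle\zeta_2\rangle^\sigma}.$$
The claim follows from \eqref{HK}, \eqref{cut} and \eqref{ext}. \qed

\begin{prop}\label{LH}
Let $V$ and $h$ be axisymmetric, with frequency $\le2R$ and $\ge2C_1R$ respectively. Let $a\equiv1$, or let $a\in\A_{R'}$ for some $R'\le N$. Then
\begin{align}
\|\partial_x(Vh)\|_{Y(J)}&\lesssim N^\sigma[V]_{R,J}\|h\|_{Z(J)},\label{LH1}\\
\Big|\int_J\int\partial_x(aV)\,h^2\Big|&\lesssim N^\sigma[V]_{R,J}\|h\|_{Z(J)}^2.\label{LH2}
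\end{align}
\end{prop}
{\bf Proof.} Normalize $[V]_{R,J}=\|h\|_{Z(J)}=1$ and replace $h$ by $\tilde h$. Then $h=\sum_{K\ge C_1R}h_K$, where $h_K=P_Kh$ and $\|h_K\|_{X^b}\lesssim(K/N)^{-s}$. By \eqref{low} and $a_x\lesssim N$,
$$\rho_V+\rho_{aV}+N^{-2}\rho_{\partial_x(aV)}\lesssim\theta_R*\rho_V.$$
So Lemma \ref{cross} applies with $G=V$, $G=aV$ and $G=N^{-1}\partial_x(aV)$.

The product $Vh_K$ is axisymmetric and has frequency in $[K/4,4K]$. By \eqref{strdual} and Lemma \ref{cross},
$$\|\partial_x(Vh_K)\|_{Y(J)}\lesssim(K/N)^sK^{\frac12+\delta}K^{-1}\|h_K\|_{X^b}\lesssim K^\sigma.$$
Summation in $K$ gives \eqref{LH1}.

For \eqref{LH2} we write $h=h'+h''$, where $h''$ is obtained from $h$ by the multiplier $\chi(\xi/N)$. Then $h^2=(h+h'')h'+(h'')^2$, so
\begin{align}
\int\partial_x(aV)h^2=\int\partial_x(aV)(h+h'')\,h'-2\int aVh''\,\partial_xh''.\label{split}
\end{align}
We have $|\xi|\ge N$ on the Fourier support of $h'$, and $|\xi|\le2N$ on that of $h''$. Hence \eqref{str} gives
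$$N\|P_Kh'\|_{L^2_{t,x}L^\infty_y(J)}+\|\partial_xP_Kh''\|_{L^2_{t,x}L^\infty_y(J)}\lesssim N^{\frac12}K^\delta(K/N)^{-s}.$$
In each integral on the right of \eqref{split} we use this bound for the last factor, and Lemma \ref{cross} for the product of the other two. The function $aV$ has frequency $\le3N$ and all $K$ are $\gtrsim N$, so only pairs of comparable dyadic frequencies contribute. The left side of \eqref{LH2} is thus at most a constant times
$$\sum_{K\ge C_1R}N^{\frac12}K^{-1+\delta}(K/N)^{-2s}\lesssim N^\sigma.$$
The series converges because $\delta<1+2s$. \qed

\section{Almost conservation law}

Fix $0<\gamma<\frac12$ and take $\delta=\min(\frac\gamma8,s+\frac12)$. Throughout this section $u$ is a smooth axisymmetric solution, $N$ is large, and $0<A\le N^{\frac12-\gamma}$. We consider intervals $J\subset[0,1]$ on which
\begin{align}
\sup_{t\in J}\|Iu(t)\|_{L^2}\le2A.\label{boot}
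\end{align}
Our induction concerns the quantity
$$D_R(J)=\|P_{>R}u\|_{Z(J)}+[P_{\le R}u]_{R,J}.$$
If $J$ is the union of adjacent intervals $J_1,\dots,J_n$, the triangle inequality gives
\begin{align}
D_R(J)\le\sum_{i=1}^nD_R(J_i).\label{sub}
\end{align}

\begin{lem}\label{short}
There is $\kappa>0$, depending only on $s$ and $\delta$, such that \eqref{boot} and $|J|\le N^{-\kappa}$ imply $D_R(J)\lesssim A$.
\end{lem}
{\bf Proof.} By \eqref{Icomp}, $\|u(t)\|_{H^s}\lesssim N^{|s|}A\le N^{|s|+1}$ on $J$. If $\kappa$ is large, Proposition \ref{LWP} shows that $u$ agrees on $J$ with a function whose $X^{s,b}$ norm is $\lesssim N^{|s|}A$. By the bilinear estimate at regularity $s$ and \eqref{cut},
$$\|Lu\|_{Y(J)}\lesssim|J|^{1+b'-b}N^{3|s|}A^2\lesssim A$$
after a further increase of $\kappa$. Thus $\|u\|_{Z(J)}\lesssim A$. The bound for $[P_{\le R}u]_{R,J}$ follows from \eqref{ext} and \eqref{slowX}. \qed

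The next proposition is the main step. Put $C_2=32C_1$.

\begin{prop}\label{step}
Assume \eqref{boot} on $J=[t_1,t_2]$. Let $R'=C_2R\le N$ and $D=D_R(J)$. If $N$ is large in terms of $s$, $\gamma$ and $N/R$, then
\begin{align}
\|LP_{>R'}u\|_{Y(J)}&\lesssim N^\sigma D^2,\label{s1}\\
[P_{\le R'}u]_{R',J}^2&\lesssim A^2+N^\sigma D^3,\label{s2}\\
\big|\|Iu(t_2)\|_{L^2}^2-\|Iu(t_1)\|_{L^2}^2\big|&\lesssim N^\sigma D^3.\label{s3}
\end{align}
\end{prop}
{\bf Proof.} We write $u=U+h$ and $U=V+g$, where
$$U=P_{\le R'/16}u,\qquad V=P_{\le R}u.$$
Then $g=P_{\le R'/16}P_{>R}u$ has frequency $\ge R$, and $h=P_{>R'/16}P_{>R}u$ has frequency $\ge2C_1R$. Each of $[V]_{R,J}$, $\|g\|_{Z(J)}$ and $\|h\|_{Z(J)}$ is at most $D$.

\medskip\noindent{\bf Step 1.} \emph{High frequencies.} Put
$$Q=u^2-U^2=2Vh+2gh+h^2.$$
Proposition \ref{HH} and \eqref{LH1} give
\begin{align}
\|\partial_x(h^2)\|_{Y(J)}+\|\partial_xQ\|_{Y(J)}\lesssim N^\sigma D^2.\label{Q}
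\end{align}
Since $U^2$ has frequency $\le R'/4$, we have $LP_{>R'}u=-P_{>R'}\partial_xQ$. This proves \eqref{s1}.

\medskip\noindent{\bf Step 2.} \emph{An identity for the exchange of mass.} We treat two cases together:
$$\text{(i)}\quad M=P_{\le R'},\ \ a\in\A_{R'};\qquad\qquad\text{(ii)}\quad M=I,\ \ a\equiv1.$$
In both cases $M$ is self-adjoint and equals the identity on frequencies $\le R'$. Let $W=Mu=U+Mh$, so that $LW=-\partial_x(U^2)-M\partial_xQ$. The functions $aU$ and $a\partial_x(U^2)$ have frequency $\le R'$, hence
$$\int aW\,LW=-\int aU\partial_x(U^2)-\int ah\,\partial_x(U^2)+\int\partial_x(aU)Q-\int a(Mh)\,M\partial_xQ.$$
The first term on the right equals $\frac23\int a_xU^3$. In the third we insert $Q=2Uh+h^2$ and use
$$2\partial_x(aU)Uh=2a_xU^2h+ah\,\partial_x(U^2).$$
The second term then cancels, and we obtain
\begin{align}
\int aW\,LW=\int a_xU^2\big(\tfrac23U+2h\big)+\mathcal R,\label{id}
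\end{align}
where
$$\mathcal R=\int\partial_x(aV)h^2-\int ag\,\partial_x(h^2)-\int a(Mh)\,M\partial_xQ.$$
Thus every term with two low frequency factors $V$ carries the factor $a_x$.

We claim that
\begin{align}
\Big|\int_J\mathcal R\,dt\Big|\lesssim N^\sigma D^3.\label{rem}
\end{align}
For the first term of $\mathcal R$ this is \eqref{LH2}. By duality and \eqref{Q}, the other two contribute at most
$$CN^\sigma D^2\big(\|I^{-1}(a\tilde g)\|_{X^{1-b}}+\|I^{-1}M(aM\tilde h)\|_{X^{1-b}}\big).$$
In case (i), $\tilde g$ and $M\tilde h$ have frequency $\le2R'$, and $m\sim1$ for $|\zeta|\le3N$. So the bracket is $\lesssim D$ by \eqref{aX} and \eqref{ext}. In case (ii) the bracket equals $\|I\tilde g\|_{X^{1-b}}+\|I\tilde h\|_{X^{1-b}}\lesssim D$. This proves \eqref{rem}.

\medskip\noindent{\bf Step 3.} \emph{Conclusion.} In case (ii), \eqref{id} says that $\frac d{dt}\|Iu\|_{L^2}^2=2\mathcal R$, and \eqref{s3} follows.

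In case (i), $a_xU^2$ has frequency $\le R'$. So $h$ may be replaced by $P_{\le R'}h$ in the first term on the right of \eqref{id}. Bernstein's inequality and \eqref{boot} give
$$\|U\|_{L^\infty}+\|P_{\le R'}h\|_{L^\infty}\lesssim N^{\frac32}A.$$
Since $U=P_{\le R'/16}W$, \eqref{ker} and \eqref{fast} give
$$\int a_xU^2\lesssim\int a_xW^2\lesssim N^{-2}\int a_tW^2.$$
For large $N$ we therefore have
$$\Big|\int a_xU^2\big(\tfrac23U+2h\big)\Big|\le CN^{-\gamma}\int a_tW^2\le\frac18\int a_tW^2.$$
Combining this with \eqref{kato}, \eqref{err} and \eqref{id}, we find
$$\frac14\int a_tW^2\le\frac d{dt}\int aW^2-2\mathcal R.$$
We integrate over $J$, use $\|W(t)\|_{L^2}\lesssim A$ and \eqref{rem}, and take the supremum over $a\in\A_{R'}$. This gives \eqref{s2}. \qed

\begin{prop}\label{unit}
There is $N_0=N_0(s,\gamma)$ such that \eqref{ac1} and \eqref{ac2} hold for $0\le t\le1$ whenever $N\ge N_0$ and $u$ is a smooth axisymmetric solution with $A=\|Iu_0\|_{L^2}\le N^{\frac12-\gamma}$.
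\end{prop}
{\bf Proof.} We may assume $A>0$. Let $[0,T]$ be the largest subinterval of $[0,1]$ starting at $0$ on which \eqref{boot} holds. With $\kappa$ from Lemma \ref{short}, set
$$\ell=\lceil\kappa/\delta\rceil,\qquad n=\lceil N^\delta\rceil,\qquad R_j=C_2^{\,j-\ell-1}N\quad(0\le j\le\ell+1).$$
The number $\ell$, and hence the bound $C_2^{\ell+1}$ for $N/R_j$, depend only on $s$ and $\gamma$. We claim that for $0\le j\le\ell$
\begin{align}
D_{R_j}(J)\lesssim A\qquad\text{for all }J\subset[0,T]\text{ with }|J|\le n^{j-\ell}.\label{ind}
\end{align}

For $j=0$ this is Lemma \ref{short}. Suppose that it holds for some $j<\ell$, and let $|J|\le n^{j+1-\ell}$. Dividing $J$ into $n$ equal parts and using \eqref{sub}, we get $D_{R_j}(J)\lesssim nA$. Now
$$N^\sigma n^3A\lesssim N^{4\delta-\gamma}\le1.$$
So \eqref{boot}, \eqref{s1} and \eqref{s2} yield
\begin{align*}
\|P_{>R_{j+1}}u\|_{Z(J)}&\lesssim A+N^\sigma n^2A^2\lesssim A,\\
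[P_{\le R_{j+1}}u]_{R_{j+1},J}^2&\lesssim A^2+N^\sigma n^3A^3\lesssim A^2.
\end{align*}
This is \eqref{ind} for $j+1$. There are only $\ell$ steps, so the final constant depends only on $s$ and $\gamma$.

In particular $D_{R_\ell}([0,t])\lesssim A$ for all $t\le T$. We apply Proposition \ref{step} once more, with $R=R_\ell$ and $R'=N$. By \eqref{s3}, and by \eqref{s1} together with \eqref{lin},
$$\big|\|Iu(t)\|_{L^2}^2-A^2\big|\le CN^\sigma A^3,\qquad\|IP_{>N}(u(t)-S(t)u_0)\|_{L^2}\le CN^\sigma A^2.$$
For large $N$ we have $CN^\sigma\le N^{-(1-\gamma)/2}$, which gives \eqref{ac1} and \eqref{ac2} on $[0,T]$. It follows that $\|Iu(T)\|_{L^2}^2\le2A^2$. By continuity and the maximality of $T$, we have $T=1$. \qed

\section{Global well-posedness}

We prove Theorems \ref{T1} and \ref{T2}, first for smooth axisymmetric solutions. By the symmetry $(t,x)\mapsto(-t,-x)$ it is enough to consider $t\ge0$.

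Assume the hypotheses of Theorem \ref{T2}, and put
$$\lambda=N^k,\qquad N'=\lambda N,\qquad\gamma'=\frac\gamma{k+1}.$$
The rescaled solution \eqref{scale} satisfies
$$\|I_{N'}u_\lambda(t)\|_{L^2}=\lambda^{\frac12}\|I_Nu(\lambda^3t)\|_{L^2}.$$
At $t=0$ this is at most $(N')^{\frac12-\gamma'}$. Hence Proposition \ref{unit} applies to $u_\lambda$ with the parameters $N'$ and $\gamma'$. Since
$$(N')^{-\frac{1-\gamma'}2}=\lambda^{-\frac12}N^{-\frac{1-\gamma}2},$$
undoing the scaling gives \eqref{ac1} and \eqref{ac2} for $0\le t\le\lambda^3=N^{3k}$.

Next let $\|u_0\|_{H^s}\le B$ and $\varepsilon>0$. Choose $\gamma=\frac12(\frac12-s_-)$, which is positive because $s>-\frac12$. Choose $k\ge1$ with $|s|\le3k\varepsilon$. By \eqref{Icomp},
$$\|I_Nu_0\|_{L^2}\le CN^{\frac12-2\gamma}B\le N^{\frac12-\gamma}$$
for all $N\ge N_1$, where $N_1=N_1(s,\varepsilon,B)\ge N_0$. Given $t$, let $N$ be the least dyadic number with $N\ge N_1$ and $N^{3k}\ge|t|$. Then \eqref{ac1} and \eqref{Icomp} give
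$$\|u(t)\|_{H^s}\lesssim N^{s_+}\|I_Nu_0\|_{L^2}\lesssim N^{|s|}B\le C(s,\varepsilon,B)(1+|t|)^\varepsilon.$$

Finally, let $u_0\in H^s_{ax}$ be arbitrary. The data $P_{\le K}u_0$ are smooth and axisymmetric, and they converge to $u_0$ in $H^s$. Their solutions are bounded in $H^s$ on each interval $[-T,T]$, uniformly in $K$. Proposition \ref{LWP} can therefore be iterated across $[-T,T]$ with a fixed time step. This gives convergence to a solution with datum $u_0$, as well as the uniqueness and the Lipschitz dependence stated in Remark 1. Since $\|I_NP_{\le K}u_0\|_{L^2}\le\|I_Nu_0\|_{L^2}$, the bounds \eqref{growth}, \eqref{ac1} and \eqref{ac2} pass to the limit. Theorems \ref{T1} and \ref{T2} are proved. \qed

\section{Data without symmetry}

We prove Theorem \ref{T3} by the scheme of \cite{CKSTT,Sh}. The case $s\ge0$ is covered by \cite{HK}, so let $-\frac1{14}<s<0$. As in Section 5, it suffices to bound smooth solutions in $H^s$ on bounded time intervals.

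Put $p(\zeta)=m(\zeta)\langle\zeta\rangle^{-\sigma}$. Both $p$ and $\langle\zeta\rangle/p$ are comparable to nondecreasing functions of $|\zeta|$. Also $p\gtrsim1$ everywhere, and $p\gtrsim N^{-\sigma}$ for $|\zeta|\ge N$. In particular $p(\zeta_1+\zeta_2)\lesssim p(\zeta_1)p(\zeta_2)$, so \eqref{HK} implies
$$\|I\partial_x(fg)\|_{X^{b'}}\lesssim\|If\|_{X^b}\|Ig\|_{X^b}$$
uniformly in $N$. If $\|Iu(t_0)\|_{L^2}\le1$, the contraction principle shows that $u$ agrees on $[t_0,t_0+T_0]$ with some $\tilde u$ satisfying $\|I\tilde u\|_{X^b}\lesssim1$. Here $T_0\in(0,1]$ is independent of $N$.

Let $J$ be a subinterval of $[t_0,t_0+T_0]$, and write $m_j=m(\zeta_j)$, $p_j=p(\zeta_j)$. Up to a constant factor, the increment of $\|Iu\|_{L^2}^2$ over $J$ is
$$\int_J\int_{\zeta_1+\zeta_2+\zeta_3=0}\Big(\sum_{j=1}^3\xi_jm_j^2\Big)\prod_{j=1}^3\hat u(t,\zeta_j),$$
where $\hat u$ now denotes the spatial Fourier transform. By symmetry we may restrict to $|\zeta_1|\ge|\zeta_2|\ge|\zeta_3|$, so that $|\zeta_1|\sim|\zeta_2|$. The symbol vanishes unless $|\zeta_1|\ge N$, and it equals $\xi_1(m_1^2-m_2^2)+\xi_3(m_3^2-m_2^2)$.

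Put $w_j=|\xi_j|\langle\zeta_j\rangle^{2\sigma}\prod_{i=1}^3\langle\zeta_i\rangle^{-\sigma}$. The mean value theorem and the properties of $p$ give
$$\frac{|\xi_1(m_1^2-m_2^2)|}{m_1m_2m_3}\lesssim\frac{\langle\zeta_3\rangle}{\langle\zeta_1\rangle p_3}\,w_1\lesssim N^\sigma w_1,\qquad\frac{|\xi_3(m_3^2-m_2^2)|}{m_1m_2m_3}\lesssim\frac{p_3}{p_1^2}\,w_3\lesssim N^\sigma w_3.$$
The dual form of \eqref{HK} bounds the trilinear form with symbol $w_j$ when the $j$-th factor lies in $X^{-b'}$ and the other two lie in $X^b$. For the two parts of the symbol we attach $1_J$ to the first and to the third factor respectively, and use \eqref{cut}. We find that the increment is $O(N^\sigma)$. Consequently $\|Iu(0)\|_{L^2}\le\frac12$ implies $\|Iu(t)\|_{L^2}\le1$ for $|t|\le cN^{-\sigma}$, when $N$ is large.

For $\lambda\le1$ we have $\|Iu_\lambda(0)\|_{L^2}\lesssim N^{-s}\lambda^{s+\frac12}\|u_0\|_{H^s}$. This is at most $\frac12$ for $\lambda=c'N^{2s/(2s+1)}$, where $c'$ depends on $\|u_0\|_{H^s}$. Undoing the scaling, we obtain a bound for $\|u(t)\|_{H^s}$ up to a time comparable to
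$$\lambda^3N^{-\sigma}\sim N^{\frac{6s}{2s+1}+\frac12-\delta}.$$
Since $s>-\frac1{14}$, the exponent is positive for small $\delta$. Any given time is thus reached by taking $N$ large. \qed

\end{document}
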